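\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A uniformly convex space with no superreflexive tensor square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a separable uniformly convex UMD space $X$ such that every
reasonable crossnorm on $X\otimes X$ has trivial type. Thus no tensor norm
preserves superreflexivity, the UMD property, or nontrivial type. This goes
beyond the known failure for the projective and injective norms. The proof
realizes random signs as matrix coefficients of representations with bounded
UMD constant, at a polylogarithmic cost. It also shows that, on every infinite
group, only affine functions operate on the coefficients of isometric
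representations on uniformly convex spaces. In particular, these coefficients
do not form an algebra.
\end{abstract}

\section{Introduction and main result}
\label{sec:introduction}

The tensor product of two Hilbert spaces can be completed to a Hilbert space.
For superreflexive spaces the corresponding question is the following.

\begin{quote}
\textbf{Problem A.} If $X$ and $Y$ are superreflexive, is there a reasonable
crossnorm on $X\otimes Y$ whose completion is superreflexive?
\end{quote}

In representation theory, tensor products are used to multiply matrix
coefficients, and the question takes a second form.

\begin{quote}
\textbf{Problem B.} Do the matrix coefficients of the isometric
representations of a group on superreflexive spaces form an algebra under
pointwise multiplication?
\end{quote}

Earlier work treats these questions for particular norms or particular classes
of spaces. We have not found them stated or answered in this generality. We
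show that both answers are negative. The norm in Problem~A may depend on the
pair $(X,Y)$ in an arbitrary way, so the negative answer covers every tensor
norm and every Banach operator ideal.

Problem~A has a positive answer when $X$ is a subspace of $L_p$ with
$1<p<\infty$, since $L_p(Y)$ is uniformly convex whenever $Y$ is \cite{Day}.
Runde \cite[Theorem~3.1 and Corollary~3.3]{Runde} constructed a tensor product
within the class of quotients of subspaces of $L_p$-spaces. He deduced that
the coefficients of representations on that class form an algebra. There is
also no obstruction at the level of reflexivity. If $X$ and $Y$ are reflexive,
Grothendieck's weak compactness criterion shows that the canonical map from
their projective to their injective tensor product is weakly compact. It
therefore factors through a reflexive space \cite{DFJP}. Similarly, the
coefficients of reflexive representations are exactly the weakly almost
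periodic functions \cite[Theorem~9.3]{GM}, and these form an algebra.

In the negative direction, Rueda Zoca \cite{Rueda} proved that the projective
and injective tensor products of two infinite-dimensional spaces are never
superreflexive. Lin \cite{Lin} studied superreflexivity and nontrivial type for
spaces of $2$-summing operators, with both positive and negative results.
These results concern specific norms. Pisier \cite{PisierActa} constructed an
infinite-dimensional space of cotype $2$ on whose tensor square all reasonable
crossnorms are equivalent, so no crossnorm preserves finite cotype. His space
has trivial type, however, and does not bear on Problem~A.

Our argument compares random and structured matrices. Bourgain's
Hausdorff--Young inequality \cite{Bourgain} implies that factoring a Walsh
matrix through a space of nontrivial type costs a power of its size. Take the
zero-one matrix that marks the positive entries of a Walsh matrix, and put
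random signs on it. We show that the result factors through a UMD space at a
polylogarithmic cost. Squaring the entries removes the signs and restores the
Walsh obstruction.

The norm we use is modelled on the twisted sums of Enflo, Lindenstrauss, and
Pisier \cite{ELP} and of Kalton and Peck \cite{KP}. Its UMD estimate rests on a
cancellation argument of the kind used for commutators in real interpolation
by Jawerth, Rochberg, and Weiss \cite{JRW}. Our probabilistic lemma is related
to work of Konyagin and Shkredov \cite{KS} on the discrepancy of random Cayley
graphs, and to the random sampling in Alon and Pham \cite{AP}. A
superreflexive space built from expanders of large girth appears in the recent
preprint \cite{Sphere}, whose subject is uniform embeddings of spheres. We do
not use that construction.

All spaces are real, and $B_X$ is the closed unit ball of $X$. A norm $\alpha$
on $X\otimes Y$ is a \emph{reasonable crossnorm} if
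\[
\alpha(x\otimes y)\le\|x\|\,\|y\|,\qquad
|(\xi\otimes\eta)(z)|\le\|\xi\|\,\|\eta\|\,\alpha(z)
\]
for all $x\in X$, $y\in Y$, $\xi\in X^*$, $\eta\in Y^*$, and $z\in X\otimes Y$.
A real function $\kappa$ on a product $I\times I'$ \emph{factors through} a
Banach space $E$ if there are maps $V\colon I\to E^*$ and $U\colon I'\to E$ with
bounded ranges such that $\kappa(i,j)=V(i)(U(j))$. These maps need not be linear
or continuous. The space $E$ has \emph{nontrivial type} if, for some $1<p\le2$
and $K>0$,
\begin{equation}
\label{eq:type}
\Bigl(\mathbb E\Bigl\|\sum_l\varepsilon_lx_l\Bigr\|^2\Bigr)^{1/2}
\le K\Bigl(\sum_l\|x_l\|^p\Bigr)^{1/p}
\end{equation}
for all finite families in $E$, where the $\varepsilon_l$ are independent
random signs. Otherwise $E$ has \emph{trivial type}.

Let $\Omega=\{-1,1\}^d$ carry the uniform probability, and let $\mathbb E_i$
be the conditional expectation given the first $i$ coordinates. A
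\emph{martingale transform} is an operator
$T=\sum_{i=1}^d\theta_i(\mathbb E_i-\mathbb E_{i-1})$ with $\theta_i=\pm1$. Let
$\beta(X)$ be the supremum of the norms of all these operators on
$L_2(\Omega;X)$, over all $d$. Then $X$ is a \emph{UMD space} if and only if
$\beta(X)<\infty$. UMD spaces are superreflexive, and superreflexive spaces have
nontrivial type. Burkholder's inequality and the standard comparison of UMD
constants for different exponents give an absolute constant $C$ with
\begin{equation}
\label{eq:burkholder}
\beta(\ell_a(I))\le C\max\{a,a/(a-1)\}\qquad(1<a<\infty)
\end{equation}
for every set $I$. See \cite[Chapter~4]{HNVW} and \cite{PisierBook} for these
facts.

\stepcounter{theorem}
\begin{maintheorem}
There is a separable UMD space $X$, whose moduli of convexity and smoothness
are of power type, such that the function
\[
B_{X^*}\times B_X\longrightarrow\mathbb R,\qquad(\xi,x)\longmapsto\xi(x)^2,
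\]
does not factor through any Banach space of nontrivial type. Consequently, the
completion of $X\otimes X$ under any reasonable crossnorm has trivial type, and
in particular is not superreflexive.
\end{maintheorem}

\section{Proof and matrix coefficients}
\label{sec:proof}

We begin with three lemmas. The first two describe convolution by random signs,
and the third is the obstruction coming from Walsh matrices. The letter $C$
denotes absolute constants, which may change from line to line.

Let $G$ be a group with identity $e$, and let $c_{00}$ be the space of finitely
supported real functions on $G$. Write $\|\cdot\|_a$ for the norm of
$\ell_a(G)$ and $\langle x,y\rangle=\sum_gx(g)y(g)$. Fix an integer $v\ge16$,
put
\[
n=2^v,\qquad u=\frac v{v-1},
\]
and fix a set $S\subset G$ with $|S|\le n$. For a function $f$ with values
$\pm1$ on $S$ and $0$ elsewhere, define $A\colon c_{00}\to c_{00}$ by
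\[
(Ay)(g)=\sum_{h\in G}f(g^{-1}h)y(h).
\]
This operator commutes with left translations, and $\|Ay\|_2\le n\|y\|_2$.

\begin{lemma}
\label{lem:signs}
The signs of $f$ can be chosen so that
\begin{equation}
\label{eq:discrepancy}
|\langle x,Ay\rangle|\le6\sqrt v\,t^{-1/4}
\end{equation}
whenever $1\le t\le n^2$ and $x,y\in c_{00}$ satisfy $\|x\|_1,\|y\|_1\le1$ and
$\|x\|_\infty,\|y\|_\infty\le1/t$.
\end{lemma}

\begin{proof}
For an integer $1\le s\le n$, consider all functions
\begin{equation}
\label{eq:sample}
w=\sum_{a,b=1}^s\sigma_a\tau_b\,\delta_{g_a^{-1}h_b},
\qquad g_a,h_b\in G,\quad\sigma_a,\tau_b\in\{-1,0,1\}.
\end{equation}
We count their restrictions to $S$. Form the bipartite graph on $s+s$ vertices
in which $a$ is joined to $b$ when $g_a^{-1}h_b\in S$. Choose a rooted spanning
tree in each component. For every vertex other than a root, record its parent
and the element of $S$ attached to the edge between them. There are at most
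$(sn+1)^{2s}$ records. A record determines $g_a^{-1}h_b$ when $a$ and $b$ lie
in the same component, and otherwise $g_a^{-1}h_b\notin S$. Including the
choices of $\sigma_a$ and $\tau_b$, the number of restrictions is at most
\[
\bigl(3(sn+1)\bigr)^{2s}\le(6n^2)^{2s}\le\exp(3sv).
\]

Choose the signs of $f$ independently and uniformly. For each restriction,
Hoeffding's inequality shows that
$|\langle w,f\rangle|>\sqrt{8sv}\,\|w|_S\|_2$ has probability at most
$2\exp(-4sv)$. Since $\sum_{s\ge1}2\exp(-sv)<1$, we can fix $f$ such that
\begin{equation}
\label{eq:uniform}
|\langle w,f\rangle|\le\sqrt{8sv}\,\|w\|_2
\end{equation}
for all $s\le n$ and all $w$ of the form \eqref{eq:sample}.

Now let $t,x,y$ be as in the statement and put $s=\lfloor\sqrt t\rfloor$. Let
$(g_a,\sigma_a)$ equal $(g,\operatorname{sign}x(g))$ with probability $|x(g)|$,
and $(e,0)$ with the remaining probability. Choose $(h_b,\tau_b)$ from $y$ in
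the same way, with all $2s$ choices independent. The resulting function
\eqref{eq:sample} satisfies
$\mathbb E\langle w,f\rangle=s^2\langle x,Ay\rangle$.

If $(a,b)\ne(a',b')$, the event
\[
g_a^{-1}h_b=g_{a'}^{-1}h_{b'},\qquad\sigma_a\tau_b\sigma_{a'}\tau_{b'}\ne0
\]
has probability at most $1/t$. Indeed, if $a\ne a'$, the other variables
determine the only possible value of $g_a$. If $b\ne b'$, the same holds for
$h_b$. Therefore $\mathbb E\|w\|_2^2\le s^2+s^4/t\le2s^2$. Taking expectations
in \eqref{eq:uniform} gives $|\langle x,Ay\rangle|\le4\sqrt{v/s}$, and
$s\ge\sqrt t/2$ yields \eqref{eq:discrepancy}.
\end{proof}

Fix $f$ as in Lemma~\ref{lem:signs}. Put $\gamma_k=400\sqrt v$ for
$0\le k\le2v$ and $\gamma_k=2^{-k/4}$ for $k>2v$, so that
\[
\Gamma:=\sum_{k\ge0}\gamma_k\le1000\,v^{3/2}.
\]
For $k\ge0$ and $t=2^k$, define norms on $c_{00}$ and on
$c_{00}\times c_{00}$ by
\begin{align*}
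J_k(y)&=\max\bigl\{t^{7/8-1/u}\|y\|_u,\ t^{7/8-1/v}\|y\|_v\bigr\},\\
P_k(w,y)&=\max\bigl\{J_k(y),\ \gamma_k^{-1}t^{1/8-1/v}\|w\|_v,\
\gamma_k^{-1}t^{1/8-1/u}\|Ay-w\|_u\bigr\}.
\end{align*}
A bound on $P_k(w,y)$ says that $w$ is a flat function obtained by removing
from $Ay$ a part controlled in $\ell_u$. By a \emph{family} we mean a sequence
$(w_k,y_k)_{k\ge0}$ in $c_{00}\times c_{00}$ with finitely many nonzero terms.

\begin{lemma}
\label{lem:splitting}
\textup{(i)} For every $k\ge0$ and $y\in c_{00}$ there is $w\in c_{00}$ with
$P_k(w,y)=J_k(y)$.

\textup{(ii)} There are numbers $\mu_k\ge0$, depending only on $v$ and $k$,
such that $\sum_k\mu_k\le C\Gamma$ and every family with $\sum_ky_k=0$
satisfies
\begin{equation}
\label{eq:cancellation}
\Bigl\|\sum_kw_k\Bigr\|_8\le\sum_k\mu_kP_k(w_k,y_k).
\end{equation}
\end{lemma}

\begin{proof}
(i) Put $t=2^k$. We first show that
\begin{equation}
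\label{eq:balanced}
|\langle x,Ay\rangle|\le\gamma_kJ_k(x)J_k(y)\qquad(x,y\in c_{00}).
\end{equation}
Assume $J_k(x)=J_k(y)=1$. H\"older's inequality gives
$\|x\|_2,\|y\|_2\le t^{-3/8}$. If $t>n^2$, it follows that
$|\langle x,Ay\rangle|\le nt^{-3/4}\le\gamma_k$.

Suppose $t\le n^2$. Let $x'$ be the restriction of $x$ to $n^3$ coordinates of
largest absolute value, and define $y'$ in the same way. Since $n^{1/v}=2$,
$1/u\ge15/16$, and $\|x\|_u\le t^{1/8}$, we have
\begin{gather*}
\|x'\|_1\le n^{3/v}\|x\|_u\le8t^{1/8},\qquad
\|x'\|_\infty\le\|x\|_v\le4t^{-7/8},\\
\|x-x'\|_2\le n^{3(1/2-1/u)}\|x\|_u\le n^{-21/16}n^{1/4}\le1/n.
\end{gather*}
The same bounds hold for $y$. Lemma~\ref{lem:signs}, applied to
$x'/(8t^{1/8})$ and $y'/(8t^{1/8})$, gives
$|\langle x',Ay'\rangle|\le384\sqrt v$. The terms $\langle x-x',Ay\rangle$ and
$\langle x',A(y-y')\rangle$ are each at most $1$ in absolute value. This proves
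\eqref{eq:balanced}.

On the finite-dimensional space of functions vanishing outside the support of
$Ay$, the norm dual to $J_k$ is
\[
z\longmapsto\min_w\bigl\{t^{1/8-1/v}\|w\|_v+t^{1/8-1/u}\|z-w\|_u\bigr\},
\]
because $1/u+1/v=1$. By \eqref{eq:balanced}, its value at $z=Ay$ is at most
$\gamma_kJ_k(y)$. A minimizer $w$ has the required property.

(ii) Put $Y_k=\sum_{j\le k}y_j=-\sum_{j>k}y_j$. Estimate $\|Y_k\|_u$ using the
first sum and $\|Y_k\|_v$ using the second. Since $1/u-7/8$ and $7/8-1/v$ are
both at least $1/16$, this gives
\begin{equation}
\label{eq:partial}
J_k(Y_k)\le\sum_j2^{-|j-k|/16}J_j(y_j).
\end{equation}
By (i), choose $Z_k$ with $P_k(Z_k,Y_k)=J_k(Y_k)$. Then $Z_k=0$ for large $k$.
Set $Y_{-1}=Z_{-1}=0$ and
\[
d_k=w_k-Z_k+Z_{k-1}.
\]
Thus $\sum_kd_k=\sum_kw_k$. As $y_k=Y_k-Y_{k-1}$, we also have
\[
d_k=-(Ay_k-w_k)+(AY_k-Z_k)-(AY_{k-1}-Z_{k-1}).
\]
The first expression for $d_k$ controls its norm in $\ell_v$, and the second
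controls its norm in $\ell_u$. They give
$\|d_k\|_a\le2^{k(1/a-1/8)}M_k$ for $a=u$ and $a=v$, where
\[
M_k=\gamma_kP_k(w_k,y_k)+\gamma_kJ_k(Y_k)+2\gamma_{k-1}J_{k-1}(Y_{k-1}),
\]
and the last term is omitted for $k=0$. Since $u<8<v$, H\"older's inequality
yields $\|d_k\|_8\le M_k$. Summing over $k$ and using \eqref{eq:partial}
proves \eqref{eq:cancellation} with
\[
\mu_j=\gamma_j+3\sum_k2^{-|j-k|/16}\gamma_k.\qedhere
\]
\end{proof}

For $i,j\in\mathbb F_2^m$, put $W_{ij}=(-1)^{i\cdot j}$. The next estimate is a
consequence of Bourgain's theorem \cite{Bourgain}. We include a short proof.

\begin{lemma}
\label{lem:walsh}
If $E$ has nontrivial type, there are $K_E,\eta>0$ such that
\[
\Bigl|4^{-m}\sum_{i,j\in\mathbb F_2^m}W_{ij}\,\xi_i(x_j)\Bigr|
\le K_E2^{-\eta m}
\]
for all $m\ge1$, $x_j\in B_E$, and $\xi_i\in B_{E^*}$.
\end{lemma}

\begin{proof}
Give $\mathbb F_2^m$ the uniform probability. Let $\omega_m$ be the norm on
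$L_2(\mathbb F_2^m;E)$ of the operator $(H_mx)_i=2^{-m}\sum_jW_{ij}x_j$. The
quantity to be estimated is at most $\omega_m$. Clearly $\omega_m\le1$, and
transforming two groups of coordinates in turn shows that
$\omega_{m+m'}\le\omega_m\omega_{m'}$. It therefore suffices to find one $m$
with $\omega_m<1$.

Let $b_1,\dots,b_m$ be the standard basis of $\mathbb F_2^m$. Replacing $j$ by
$j+b_l$ and averaging over $l$ gives
\[
(H_mx)_i=2^{-m}\sum_jW_{ij}\,\frac1m\sum_{l=1}^mW_{ib_l}\,x_{j+b_l}.
\]
As functions of $i$, the $W_{ib_l}$ are independent random signs. By the
triangle inequality, \eqref{eq:type}, and H\"older's inequality,
\[
\|H_mx\|_{L_2}\le Km^{1/p-3/2}\,2^{-m}\sum_j
\Bigl(\sum_l\|x_{j+b_l}\|^2\Bigr)^{1/2}\le Km^{1/p-1}\|x\|_{L_2}.
\]
Hence $\omega_m<1$ for large $m$.
\end{proof}

A \emph{coefficient} of a representation $\lambda$ of $G$ on $X$ is a function
$g\mapsto\zeta(\lambda(g)z)$ with $z\in X$ and $\zeta\in X^*$. We carry out the
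construction for an arbitrary infinite group $G$. The Main Theorem needs only
$G=\mathbb Z$.

\begin{proof}[Proof of Main Theorem]
\textbf{Step 1. Constructing an invariant norm.}
Keep $v$, $S$, and $f$ as above, and put $L=v\Gamma\le1000\,v^{5/2}$. For
$w\in c_{00}$, define
\begin{equation}
\label{eq:norm}
N(w)=\inf\Bigl\{\Bigl\|w-\sum_kw_k\Bigr\|_8
+L\max\Bigl\{\Bigl\|\sum_ky_k\Bigr\|_{8/7},\ \max_kP_k(w_k,y_k)\Bigr\}\Bigr\},
\end{equation}
where the infimum runs over all families. Adding and scaling families shows
that $N$ is a seminorm. It is invariant under the left translations
$(\lambda(g)w)(h)=w(g^{-1}h)$, since these commute with $A$. We have
$\|w_k\|_\infty\le\|w_k\|_v\le\gamma_kP_k(w_k,y_k)$ and $\Gamma\le L$. Together
with the zero family, this gives
\begin{equation}
\label{eq:comparison}
\|w\|_\infty\le N(w)\le\|w\|_8.
\end{equation}
Thus $N$ is a norm, and evaluation at $e$ is a functional of norm at most one.

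Write $\check w(g)=w(g^{-1})$. The value of $\lambda(g)\check w$ at $e$ is
$w(g)$. Moreover $\check f=A\delta_e$ and $\|\check f\|_v\le2$, so
$P_0(\check f,\delta_e)=1$. The family whose only nonzero term is
$(w_0,y_0)=(\check f,\delta_e)$ shows that
\begin{equation}
\label{eq:cost}
N(\check f)\le L\le1000\,v^{5/2}.
\end{equation}

\textbf{Step 2. Bounding the UMD constant.}
Let $T$ be a martingale transform on $\Omega$ and let
$\Phi\colon\Omega\to c_{00}$. At each point of $\Omega$, choose a family for
which the expression in \eqref{eq:norm}, with $w=\Phi$, is at most $2N(\Phi)$.
We now regard $w_k$ and $y_k$ as functions on $\Omega$, and put
\[
y=\sum_ky_k,\qquad R=\Phi-\sum_kw_k,\qquad
\rho=\max\bigl\{\|y\|_{8/7},\ \max_kP_k(w_k,y_k)\bigr\}.
\]
Then, pointwise on $\Omega$,
\begin{equation}
\label{eq:near}
\|R\|_8+L\rho\le2N(\Phi).
\end{equation}

We next build a family for $T\Phi$. At each point of $\Omega$, order the
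coordinates of $Ty$ by decreasing absolute value. Let $y_k'$ be the restriction
of $Ty$ to the coordinates with ranks $2^k,\dots,2^{k+1}-1$. It has at most
$2^k$ nonzero entries, each at most $2^{-7k/8}\|Ty\|_{8/7}$ in absolute value.
Hence $J_k(y_k')\le\|Ty\|_{8/7}$. By Lemma~\ref{lem:splitting}(i), there are
$w_k'$ such that
\[
\sum_ky_k'=Ty,\qquad P_k(w_k',y_k')\le\|Ty\|_{8/7}.
\]
Using this family in \eqref{eq:norm} gives the pointwise estimate
\begin{equation}
\label{eq:three}
N(T\Phi)\le\|TR\|_8+L\|Ty\|_{8/7}+\Bigl\|\sum_k(Tw_k-w_k')\Bigr\|_8.
\end{equation}
By \eqref{eq:burkholder},
\[
\|TR\|_{L_2(\ell_8)}\le C\|R\|_{L_2(\ell_8)},\qquad
\|Ty\|_{L_2(\ell_{8/7})}\le C\|\rho\|_{L_2}.
\]

It remains to estimate the last term of \eqref{eq:three}. The norm $P_k(w,y)$
is the maximum of fixed multiples of $\|y\|_u$, $\|y\|_v$, $\|w\|_v$, and
$\|Ay-w\|_u$. The operator $T$ commutes with $A$, and by \eqref{eq:burkholder}
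its norms on $L_2(\ell_u)$ and $L_2(\ell_v)$ are at most $Cv$. Therefore
$\|P_k(Tw_k,Ty_k)\|_{L_2}\le Cv\|\rho\|_{L_2}$, and so
\[
\bigl\|P_k(Tw_k-w_k',\,Ty_k-y_k')\bigr\|_{L_2}\le Cv\|\rho\|_{L_2}
\qquad(k\ge0).
\]
Since $\sum_k(Ty_k-y_k')=0$, Lemma~\ref{lem:splitting}(ii) applies at every
point of $\Omega$. The triangle inequality in $L_2$ then gives
\[
\Bigl\|\sum_k(Tw_k-w_k')\Bigr\|_{L_2(\ell_8)}
\le Cv\Gamma\|\rho\|_{L_2}=CL\|\rho\|_{L_2}.
\]
Combining these estimates with \eqref{eq:near}, we obtain
$\|N(T\Phi)\|_{L_2}\le C\|N(\Phi)\|_{L_2}$. Thus the completion of $(c_{00},N)$
has UMD constant at most $C$, independently of $G$, $S$, and $v$.

\textbf{Step 3. Assembling the space.}
For each $m\ge8$, choose elements $g_{m,i}$ and $h_{m,j}$ of $G$, indexed by
$i,j\in\mathbb F_2^m$, so that the products $g_{m,i}^{-1}h_{m,j}$ are distinct
for distinct triples $(m,i,j)$. To do so, proceed by induction on $m$. Take the
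$g_{m,i}$ distinct and then choose the $h_{m,j}$ one at a time. Each choice has
to avoid only finitely many elements. Put
\[
D_m=\{g_{m,i}^{-1}h_{m,j}:i,j\in\mathbb F_2^m\},\qquad
S_m=\{g_{m,i}^{-1}h_{m,j}:W_{ij}=1\}.
\]
The sets $D_m$ are disjoint, and $4^m/2\le|S_m|\le4^m$.

Apply Steps 1 and 2 with $S=S_m$ and $v=2m$. We obtain a function $f_m$ with
$f_m^2=\mathbf 1_{S_m}$, a Banach space $X_m$ with an isometric action of $G$,
and the evaluation functional $\zeta_m\in B_{X_m^*}$ at $e$. Let $X$ be the
$\ell_2$-sum of $\mathbb R$ and the spaces $X_m$. Let $\lambda$ be the sum of
these actions, with the trivial action on $\mathbb R$. Then $\beta(X)\le C$,
and $X$ is separable if $G$ is countable.

For every $r\in\mathbb R$, the following functions are coefficients of
$\lambda$:
\begin{align}
r+\sum_mc_mf_m,&\qquad\text{whenever }|c_m|\le m^{-5}\text{ for all }m,
\label{eq:signed}\\
r+\sum_mc_m\mathbf 1_{S_m},&\qquad\text{whenever }|c_m|\le2^{-m}
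\text{ for all }m.
\label{eq:unsigned}
\end{align}
In both cases use the functional $(1,(\zeta_m/m)_m)\in X^*$. For
\eqref{eq:signed}, take the vector $(r,(mc_m\check f_m)_m)$, which belongs to
$X$ by \eqref{eq:cost}. For \eqref{eq:unsigned}, replace $f_m$ by
$\mathbf 1_{S_m}$ and use the bound $|S_m|^{1/8}\le2^{m/4}$ supplied by
\eqref{eq:comparison}.

Finally we renorm $X$. By Pisier's theorem \cite{Pisier}, both $X$ and $X^*$
have equivalent norms with convexity of power type. The supremum of such a norm
over the action of $G$ retains its power type; compare
\cite[Proposition~2.3]{BFGM}. By duality, $X$ has an invariant equivalent norm
with convexity of power type and another with smoothness of power type. Fang,
Hu, Bao, and Liu \cite[Main Theorem and Theorem~3]{FHBL} show that two such
norms yield one invariant equivalent norm with both properties. We equip $X$
with this norm. Neither the UMD property nor the set of coefficients is
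affected.

\textbf{Step 4. Excluding nontrivial type.}
Let $\psi\colon G\to\mathbb R$ coincide on each $D_m$ with
$\kappa_m\mathbf 1_{S_m}$, where $\kappa_m\in\mathbb R$. Then
\[
4^{-m}\sum_{i,j}W_{ij}\,\psi(g_{m,i}^{-1}h_{m,j})=4^{-m}|S_m|\,\kappa_m.
\]
If $(g,h)\mapsto\psi(g^{-1}h)$ factors through a space of nontrivial type,
Lemma~\ref{lem:walsh} therefore implies that
\begin{equation}
\label{eq:decay}
\kappa_m=O(2^{-\eta m})\quad\text{for some }\eta>0.
\end{equation}

By \eqref{eq:signed}, the function $\varphi=\sum_mm^{-5}f_m$ is a coefficient,
say $\varphi(g)=\zeta(\lambda(g)z)$. Thus
\[
\varphi(g^{-1}h)=\|\zeta\|\,\|z\|\;\xi_g(x_h),\qquad
\xi_g=\frac{\zeta\circ\lambda(g^{-1})}{\|\zeta\|}\in B_{X^*},\quad
x_h=\frac{\lambda(h)z}{\|z\|}\in B_X.
\]
If $(\xi,x)\mapsto\xi(x)^2$ factored through a space of nontrivial type, then
so would $(g,h)\mapsto\varphi(g^{-1}h)^2$. But
$\varphi^2=\sum_mm^{-10}\mathbf 1_{S_m}$, which contradicts \eqref{eq:decay}.
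Taking $G=\mathbb Z$ proves the first assertion.

If $E$ is the completion of $X\otimes X$ under a reasonable crossnorm, the maps
$U(x)=x\otimes x$ and $V(\xi)=\xi\otimes\xi$ factor $\xi(x)^2$ through $E$.
Hence $E$ has trivial type.
\end{proof}

The norm of a Banach operator ideal $\mathfrak A$ induces a reasonable
crossnorm on $X\otimes X\subset\mathfrak A(X^*,X)$. Thus
$\mathfrak A(X^*,X)$ has trivial type for every $\mathfrak A$, although $X$ and
$X^*$ are both uniformly convex.

Let $\mathcal B(G)$ be the set of all coefficients of uniformly bounded
representations of $G$ on Banach spaces of nontrivial type. Direct sums show
that $\mathcal B(G)$ is a vector space containing the constants.

\begin{theorem}
\label{thm:operate}
Every infinite group $G$ has an isometric representation $\lambda$ on a
uniformly convex and uniformly smooth UMD space with the following property. If
$F\colon\mathbb R\to\mathbb R$ is any function such that
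$F\circ\varphi\in\mathcal B(G)$ for every coefficient $\varphi$ of $\lambda$,
then $F$ is affine.
\end{theorem}

\begin{proof}
Take the representation from Step 3 and fix $r\in\mathbb R$. For every
$\psi\in\mathcal B(G)$, the function $(g,h)\mapsto\psi(g^{-1}h)$ factors
through a space of nontrivial type. We may therefore use \eqref{eq:decay}
whenever $\psi$ has the form considered in Step 4.

Compose $F$ with the coefficient \eqref{eq:unsigned} and subtract $F(r)$. By
\eqref{eq:decay}, we have $F(r+c_m)\to F(r)$ for every sequence with
$|c_m|\le2^{-m}$. Hence $F$ is continuous at $r$, and so everywhere.

Put $\Delta(c)=F(r+c)+F(r-c)-2F(r)$. For $m\ge8$, let $c_m$ maximize $|\Delta|$
on the interval $[(m+1)^{-5},m^{-5}]$, and put $\varphi=\sum_mc_mf_m$. Both
$r+\varphi$ and $r-\varphi$ are of the form \eqref{eq:signed}. Since
$f_m=\pm1$ on $S_m$,
\[
F\circ(r+\varphi)+F\circ(r-\varphi)-2F(r)=\sum_m\Delta(c_m)\mathbf 1_{S_m}.
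\]
This function belongs to $\mathcal B(G)$, so $\Delta(c_m)$ decays exponentially
by \eqref{eq:decay}. Consequently $\Delta(c)=o(c^2)$ as $c\to0$.

We conclude by Schwarz's classical argument. For $\epsilon>0$, the continuous
function $r\mapsto F(r)+\epsilon r^2$ has positive symmetric second derivative
at every point. It has no local maximum after subtraction of any affine
function, and so it is convex. Letting $\epsilon\to0$ shows that $F$ is convex.
The same reasoning applies to $-F$.
\end{proof}

Taking $F(r)=r^2$ in Theorem~\ref{thm:operate} answers Problem~B negatively for
every infinite group. The same conclusion holds if superreflexive spaces are
replaced by UMD spaces or by spaces of nontrivial type. By contrast, every
entire function operates on the coefficients of unitary representations (see
\cite{HKKR} for the converse on abelian groups), and every continuous function
operates on the coefficients of reflexive representations.

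\end{document}
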